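\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\newcommand{\cv}{\operatorname{cv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\New}{\operatorname{New}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathsf P}
\newcommand{\HH}{\mathcal H_{d-1}}
\numberwithin{equation}{section}

\begin{document}

\title{Entropy bodies of multidimensional cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every cellular automaton in dimension $d\geq2$ and every measure invariant under the automaton and the shift we attach a convex body. The entropy of a large convex window, divided by its perimeter, converges to a mixed volume with this body, and Burguet's rescaled entropy is its bounding radius. The variational principle for the rescaled entropy is false, but it holds up to the optimal factor $2$. We determine exactly which automata on a full shift satisfy Burguet's entropy formula, and we compute the rescaled entropy of all group cellular automata over an arbitrary finite group.
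\end{abstract}

\maketitle

\section{Introduction}

Consider first the cellular automaton (CA) on $\mathbb F_p^{\Z^d}$ defined by $(fx)_j=\sum_{i\in I}a_ix_{i+j}$, with $I$ finite and $a_i\neq0$. Let $\I$ be the convex hull of $I\cup\{0\}$. When $d\geq2$, as we assume throughout, $f$ has infinite entropy unless $\I=\{0\}$ \cite{DMM}. However the entropy $h_{top}(f,\PP_J)$ observed through a convex window $J$ is at most of the order of the perimeter $p(J)$. Following \cite{BT,LL}, Burguet \cite{Bu} defined the rescaled entropy $h^d_{top}(f,O)$ as the upper limit of $h_{top}(f,\PP_J)/p(J)$ along large windows of asymptotic shape $O$, and $h^d_{top}(f)$ as the supremum over all shapes. He proved that
\begin{equation}\label{bur}
h^d_{top}(f)=R_{\I}\log\sharp\A
\end{equation}
for the above automata, and more generally for permutative CA on a full shift $\A^{\Z^d}$. Here $R_K$ is the radius of the smallest ball containing $K$.

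We show that a formula of this kind holds for the measure theoretical rescaled entropy of every CA. Let $\M(f)$ be the set of $f$-invariant probability measures and $\M(f,\sigma)$ the subset of those which are also shift invariant. We write $V_K(O)=\int h_K\,d\sigma_O$ for the integral of the support function of $K$ against the area measure of $O$. The other definitions are recalled in Sections \ref{conv} and \ref{ca}.

\begin{theorem}\label{A}
Let $f$ be a CA on a $\Z^d$-subshift and let $\mu\in\M(f,\sigma)$. There is a convex body $K_\mu$ with $0\in K_\mu\subset h_\mu(\sigma)\I$ such that every convex exhaustion $(J_n)_n$ with limit shape $O$ satisfies
$$\lim_n\frac{h_\mu(f,\PP_{J_n})}{p(J_n)}=V_{K_\mu}(O).$$
In particular $h^d_\mu(f)=R_{K_\mu}$.
\end{theorem}

We call $K_\mu$ the \textbf{entropy body} of $\mu$. The existence of the limit seems to be new even for squares in the plane, where Blanchard and Tisseur \cite{BT} showed that the upper limit is at most $8$ times the lower limit. The inclusion $K_\mu\subset h_\mu(\sigma)\I$ refines their bound in terms of $h_\mu(\sigma)$ and the radius of $f$.

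The validity of a variational principle is left open in \cite[Section 5.3]{Bu}. The next result settles this question. It also shows that the topological analogue of Theorem \ref{A} is false in general.

\begin{theorem}\label{B}
Every CA $f$ on a $\Z^d$-subshift satisfies
$$\sup_{\mu\in\M(f,\sigma)}h^d_\mu(f)\leq h^d_{top}(f)\leq2\sup_{\mu\in\M(f,\sigma)}h^d_\mu(f).$$
For each $d\geq2$ there is a CA on a full shift with $h^d_{top}(f)=\log2$ and $h^d_\nu(f)\leq\frac12\log2$ for all $\nu\in\M(f)$. It can be chosen so that $n^{1-d}h_{top}(f,\PP_{[-n,n]^d})$ has no limit.
\end{theorem}

Next we find the exact range of validity of \eqref{bur}. Let $\I_{per}$ be the convex hull of the origin and of the nonzero vertices of $\I$ at which $f$ is permutative. Thus $f$ is permutative in the sense of \cite{Bu} if and only if $\I_{per}=\I$.

\begin{theorem}\label{C}
Let $f$ be a CA on $\A^{\Z^d}$ with $\I\neq\{0\}$.
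\begin{enumerate}
\item Formula \eqref{bur} holds if and only if $R_{\I_{per}}=R_\I$.
\item We have $h^d_{top}(f,O)=V_\I(O)\log\sharp\A$ for all shapes $O$ if and only if $f$ is permutative.
\end{enumerate}
When either condition holds, the uniform measure is invariant and attains the corresponding values.
\end{theorem}

The last assertion answers the question in \cite[Section 7]{Bu}. For square windows and rules permutative at the midpoints of the four sides of a square it is contained in \cite{BT}.

Finally we return to the algebraic setting. A \textbf{group CA} is a CA on $G^{\Z^d}$, with $G$ a finite group, which is a group endomorphism. It splits along a series of subgroups of $G$ into group CA over powers $S_k^{n_k}$ of simple groups, $1\leq k\leq l$. Each piece has a square matrix $A_k$ of Laurent polynomials in $z=(z_1,\dots,z_d)$, which is read from the local rule (Section \ref{grp}). Let $\New(A_k)\subset\R^d$ be the convex hull of the exponents of $z$ occurring in $\det(t-A_k)$.

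\begin{theorem}\label{D}
Let $f$ be a group CA and let $K$ be the Minkowski sum of the polytopes $(\log\sharp S_k)\New(A_k)$, $1\leq k\leq l$. Every convex exhaustion $(J_n)_n$ with limit shape $O$ satisfies
$$\lim_n\frac{h_{top}(f,\PP_{J_n})}{p(J_n)}=V_K(O).$$
In particular $h^d_{top}(f)=R_K$.
\end{theorem}

For instance, for $(fx)_j=\sum_ia_ix_{i+j}$ over $\Z/m\Z$ with $m=\prod p^{k_p}$, the body $K$ is the sum of the polytopes $(k_p\log p)\cv(\{0\}\cup\{i:\ p\nmid a_i\})$. For $m$ prime this is Theorem 1 of \cite{Bu}. The closest result to Theorem \ref{D} is due to Castronuovo, Dennunzio, Kari and Margara \cite{CDKM}. In dimension one they compute the entropy of group CA, using the characteristic polynomial in the linear case. In higher dimensions they prove that the entropy is $0$ or $+\infty$. The reduction to powers of simple groups comes from \cite{CDM,CDKM}.

The support function of $K_\mu$ measures the information entering a half-space per unit of area and time. This point of view belongs to Milnor's entropy geometry \cite{Mi}. Entropies conditioned on a half-plane, averaged over its position, were used by Sinai \cite{Si} and Park \cite{Pa} for one-dimensional CA. See also \cite{EW} for algebraic actions.

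Section \ref{conv} collects some facts of convex geometry. In Section \ref{sums} we study lattice sums carried by the boundary of a large convex set, and in Section \ref{ca} we write the entropy of a window as such a sum. The four theorems are proved in turn in the last four sections.

\section{Background on convex geometry}\label{conv}

\subsection{Convex bodies and exhaustions}
We keep the notation of \cite{Bu} and refer to \cite{Sc} for standard facts. For $E\subset\R^d$ we put $\underline E=E\cap\Z^d$. The Minkowski sum is denoted by $\oplus$, and $J\ominus K=\{x:\ x+K\subset J\}$. We let $B_r$ be the closed Euclidean ball of radius $r$ centered at $0$, and
$$\Pi(u,s)=\{x\in\R^d:\ x\cdot u\leq s\}\qquad(u\neq0,\ s\in\R).$$

A convex body is a nonempty compact convex set $K$, with support function $h_K(u)=\max_{x\in K}x\cdot u$. Let $\mathcal D$ be the set of convex bodies having $0$ in their interior and $\mathcal D^1$ the subset of those with unit perimeter. The area measure $\sigma_O$ of a convex body $O$ with nonempty interior is the image of the Hausdorff measure $\HH$ on $\partial O$ under the outer unit normal. It has mass $p(O)$ and barycenter $0$, and it is weakly continuous in $O$. For a $d$-polytope $P$ with facets $F$ and outer unit normals $N^F$ we have $\sigma_P=\sum_F\HH(F)\delta_{N^F}$. The quantity $V_K(O)=\int h_K\,d\sigma_O$ is therefore continuous in $O$. As a function of $K$ it is monotone, Minkowski additive and translation invariant.

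A \textbf{convex exhaustion} with limit shape $O\in\mathcal D^1$ is a sequence $(J_n)_n$ in $\mathcal D$ such that $\rho_n:=p(J_n)^{1/(d-1)}\to\infty$ and $\rho_n^{-1}J_n\to O$ in the Hausdorff topology.

\subsection{The bounding radius}
Recall that a ball containing a compact set $K$ is the smallest such ball if and only if its center is in the convex hull of the \emph{contact points}, that is, of the points of $K$ on its boundary. The next lemma is proved for polytopes in \cite{Bu}.

\begin{lemma}\label{rad}
Every convex body $K$ satisfies $\sup_{O\in\mathcal D^1}V_K(O)=R_K$.
\end{lemma}

\begin{proof}
We may assume that $R_K>0$ and that the smallest ball is centered at $0$. Then $0\leq h_K\leq R_K$ on the unit sphere, so that $V_K(O)\leq R_K$. Write $0$ as a convex combination $\sum_i\alpha_iu_i$ of unit vectors with $R_Ku_i\in K$. By Minkowski's existence theorem, a finite measure on the sphere which has barycenter $0$ and is not carried by a hyperplane is an area measure. Hence for $0<\epsilon<1$ there is $O\in\mathcal D^1$ with $\sigma_O=(1-\epsilon)\sum_i\alpha_i\delta_{u_i}+\frac\epsilon{2d}\sum_k(\delta_{e_k}+\delta_{-e_k})$. It satisfies $V_K(O)\geq(1-\epsilon)R_K$.
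\end{proof}

\section{Lattice sums along the boundary of large convex sets}\label{sums}

\subsection{Averaging over translations}
We avoid counting lattice points by translating the window at random. For a function $\phi$ on convex bodies let
$$\overline\phi(J)=\int_{[0,1)^d}\phi(J+y)\,dy.$$
We say that a convex body $K$ \textbf{represents} $\phi$ if $\rho^{1-d}\,\overline\phi(\rho P)\to V_K(P)$ as $\rho\to\infty$, for every polytope $P\in\mathcal D$.

\begin{lemma}\label{sand}
Assume that $\phi$ is nondecreasing for inclusion and is represented by $K$. Then $K$ represents $J\mapsto\phi(J\oplus B_c)$ for every $c\geq0$. Moreover $\phi(J_n)/p(J_n)\to V_K(O)$ for every convex exhaustion with limit shape $O$.
\end{lemma}

\begin{proof}
The first claim follows from $\rho P\subset\rho P\oplus B_c\subset(\rho+c')P$, where $B_c\subset c'P$. For the second, take polytopes $P,Q\in\mathcal D$ with $P\subset\Int O$ and $O\subset\Int Q$. For large $n$ we have $\rho_nP+y\subset J_n\subset\rho_nQ+y$ for all $y\in[0,1)^d$. Thus $\overline\phi(\rho_nP)\leq\phi(J_n)\leq\overline\phi(\rho_nQ)$. Divide by $\rho_n^{d-1}$, let $n\to\infty$, and then let $P$ and $Q$ tend to $O$.
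\end{proof}

\subsection{The boundary layer of a polytope}
Fix a $d$-polytope $P$ and $m>0$. For a facet $F$ of $P$, let $F_\rho$ be the set of points of $\rho F$ at distance more than $2m$ from the hyperplanes spanned by the other facets of $\rho P$. Put $Z_F=\{z-sN^F:\ z\in F_\rho,\ 0\leq s\leq m\}$.

\begin{lemma}\label{layer}
\begin{enumerate}
\item The prisms $Z_F$ are disjoint subsets of $\rho P$, and $\rho^{1-d}\HH(F_\rho)\to\HH(F)$.
\item If $x=z-sN^F\in Z_F$, then $\rho P-x\subset\Pi(N^F,s)$, and these two sets coincide inside $B_m$.
\item The set of $x\in\rho P\setminus\bigcup_FZ_F$ with $B_m\not\subset\rho P-x$ has volume $O(\rho^{d-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_F$ be the signed distance to the hyperplane spanned by $\rho F$, positive inside $\rho P$. On $Z_F$ we have $0\leq\delta_F\leq m$ and $\delta_{F'}>m$ for $F'\neq F$. Moreover $\rho^{-1}F_\rho$ increases to the relative interior of $F$. This gives (1) and (2).

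If $x$ is as in (3), then $\delta_F(x)<m$ for some $F$. The point $x+\delta_F(x)N^F$ is not in $F_\rho$, so $\delta_{F'}(x)\leq3m$ for some $F'\neq F$. For large $\rho$ the facets $F$ and $F'$ cannot be parallel. Two nonparallel slabs of bounded width intersect $\rho P$ in a set of volume $O(\rho^{d-2})$.
\end{proof}

\subsection{Local and admissible functions}
Let $\gamma$ be a nonnegative real function on the subsets of $\R^d$. It is \textbf{local} if, for some $m$, the value $\gamma(E)$ depends only on $\underline{E\cap B_m}$ and vanishes when $E\supset B_m$. It is \textbf{admissible} if it is nonincreasing for inclusion and is the pointwise limit of a nonincreasing sequence of local functions. In both cases we let
$$S_\gamma(J)=\sum_{j\in\underline J}\gamma(J-j),\qquad\tau_\gamma(u)=\int_0^\infty\gamma(\Pi(u,s))\,ds,\qquad\tau_\gamma(0)=0.$$
The function $\tau_\gamma$ is finite, nonnegative and positively homogeneous of degree one.

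\begin{prop}\label{asym}
If $\gamma$ is local or admissible, then every $d$-polytope $P$ satisfies
$$\lim_{\rho\to\infty}\rho^{1-d}\,\overline{S_\gamma}(\rho P)=\int\tau_\gamma\,d\sigma_P.$$
If in addition $S_\gamma$ is nondecreasing, then $\tau_\gamma$ is the support function of a convex body containing $0$, and this body represents $S_\gamma$.
\end{prop}

The second assertion is an instance of the classical link between monotone valuations of degree $d-1$ and mixed volumes \cite{Fi,Mc}. We give a direct argument.

\begin{proof}
The change of variable $x=j-y$ gives
$$\overline{S_\gamma}(J)=\int_J\gamma(J-x)\,dx.$$
If $\gamma$ is local with parameter $m$, Lemma \ref{layer} yields
$$\overline{S_\gamma}(\rho P)=\sum_F\HH(F_\rho)\int_0^m\gamma(\Pi(N^F,s))\,ds+O(\rho^{d-2}),$$
and the last integral is $\tau_\gamma(N^F)$.

Let now $\gamma=\inf_k\gamma_k$ be admissible. Since $S_\gamma\leq S_{\gamma_k}$ and $\tau_{\gamma_k}$ decreases to $\tau_\gamma$, the upper limit is at most $\int\tau_\gamma\,d\sigma_P$. For the lower limit we take the parameter $m$ of $\gamma_1$ and integrate over the prisms only. There $\gamma(\rho P-x)\geq\gamma(\Pi(N^F,s))$ by Lemma \ref{layer}(2). Hence $\overline{S_\gamma}(\rho P)\geq\sum_F\HH(F_\rho)\tau_\gamma(N^F)$, which completes the proof of the formula.

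Assume that $S_\gamma$ is nondecreasing and write $\tau=\tau_\gamma$. Then $P\mapsto\int\tau\,d\sigma_P$ is nondecreasing. Let $u,v$ be linearly independent. In the plane they span, take the parallelogram $Q$ whose outer unit normals, multiplied by the side lengths, are $\pm u,\pm v$. One diagonal cuts off a triangle $\Delta\subset Q$ for which these vectors are $-u,-v,u+v$. Take the products of $\Delta$ and $Q$ with an orthogonal $(d-2)$-cube of side $L$, compare them, divide by $L^{d-2}$ and let $L\to\infty$. We get
$$\tau(-u)+\tau(-v)+\tau(u+v)\leq\tau(-u)+\tau(-v)+\tau(u)+\tau(v).$$
For dependent $u,v$ the inequality $\tau(u+v)\leq\tau(u)+\tau(v)$ follows from homogeneity and $\tau\geq0$. So $\tau$ is sublinear and nonnegative, that is, it is the support function of a convex body containing $0$.
\end{proof}

\section{Cellular automata}\label{ca}

\subsection{Definitions}
Let $\A$ be a finite set, let $(\sigma^jx)_i=x_{i+j}$ be the shift on $\A^{\Z^d}$ and let $X$ be a nonempty subshift. A CA is a map $f:X\to X$ of the form $(fx)_j=\mathsf F((x_{j+i})_{i\in I})$ with $I\subset\Z^d$ finite. On the full shift we take the smallest possible $I$. We let $\I=\cv(I\cup\{0\})$ and fix an integer $r\geq1$ with $\I\subset B_r$.

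For bounded $J$, let $\PP_J$ be the partition of $X$ according to the coordinates in $\underline J$, and let $\PP_J^T=\bigvee_{t=0}^{T-1}f^{-t}\PP_J$. For $\nu\in\M(f)$ we put
$$h_{top}(f,\PP_J)=\lim_T\tfrac1T\log\sharp\PP_J^T,\qquad h_\nu(f,\PP_J)=\lim_T\tfrac1TH_\nu(\PP_J^T).$$
Coding by $\PP_J$ maps $(X,f)$ onto a one-sided subshift. This subshift has a measure of maximal entropy, which lifts to $X$. Therefore
\begin{equation}\label{vp}
h_{top}(f,\PP_J)=\max_{\nu\in\M(f)}h_\nu(f,\PP_J).
\end{equation}
For $*=top$ or $*=\nu$, the \textbf{rescaled entropy} $h^d_*(f,O)$ is the supremum of $\limsup_nh_*(f,\PP_{J_n})/p(J_n)$ over the convex exhaustions with limit shape $O$. Finally $h^d_*(f)=\sup_{O\in\mathcal D^1}h^d_*(f,O)$.

\subsection{The contribution of one site}
Fix a translation invariant total order $\prec$ on $\Z^d$. For $\nu\in\M(f)$, let $(x^t)_{t\in\Z}$ be the stationary process with $x^{t+1}=fx^t$ and marginal $\nu$, and put $\xi_{i,t}=(x^t)_i$. For $E\subset\R^d$ and an integer $m\geq r$ let
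\begin{align*}
W(E)&=\{(i,t)\in\underline E\times\Z:\ t<0,\text{ or }t=0\text{ and }i\prec0\},\\
W_m(E)&=W(E)\cap(B_m\times[-m,0]).
\end{align*}
We consider the conditional entropies
$$g_\nu(E)=H(\xi_{0,0}\mid\xi_{W(E)}),\qquad g^m_\nu(E)=H(\xi_{0,0}\mid\xi_{W_m(E)}).$$
Both lie in $[0,\log\sharp\A]$. Both vanish when $E\supset I$, because $\xi_{0,0}$ is a function of $\xi_{I\times\{-1\}}$. So $g_\nu^m$ is local. By martingale convergence it decreases to $g_\nu$, which is thus admissible. We write $\tau_\nu$ and $\tau^m_\nu$ for $\tau_{g_\nu}$ and $\tau_{g^m_\nu}$. Then
\begin{equation}\label{tau}
\tau_\nu(u)=\inf_m\tau_\nu^m(u)=\int_0^{h_\I(u)}g_\nu(\Pi(u,s))\,ds.
\end{equation}
For fixed $m$ there are finitely many distinct maps $\nu\mapsto g^m_\nu(E)$. They are conditional entropies of clopen partitions, so they are continuous and concave on $\M(f)$. In particular $\tau^m_\nu(u)$ is continuous in $\nu$, and $\tau_\nu(u)$ is upper semicontinuous in $\nu$.

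\begin{lemma}\label{chain}
For $\nu\in\M(f)$ and bounded $J$ we have $h_\nu(f,\PP_J)=\sum_{j\in\underline J}g_{\sigma^j\nu}(J-j)$.
\end{lemma}

\begin{proof}
The left side is the entropy of $\xi_{\underline J\times\{0\}}$ given $(\xi_{i,t})_{i\in\underline J,\,t<0}$. Apply the chain rule, listing $\underline J$ in the order $\prec$, and translate the $j$-th term by $-j$.
\end{proof}

\section{The entropy body of a measure}

Let $\mu\in\M(f,\sigma)$. By Lemma \ref{chain} we have $h_\mu(f,\PP_J)=S_{g_\mu}(J)$, and this quantity is nondecreasing in $J$. Proposition \ref{asym} allows us to define the entropy body by
$$h_{K_\mu}=\tau_\mu.$$
It contains $0$ and represents $J\mapsto h_\mu(f,\PP_J)$.

\begin{lemma}\label{rue}
The body $K_\mu$ does not depend on $\prec$, and $K_\mu\subset h_\mu(\sigma)\I$.
\end{lemma}

\begin{proof}
Support functions are continuous and homogeneous, so it suffices to consider primitive vectors $u\in\Z^d$. Then $b=h_\I(u)$ is an integer and $\tau_\mu(u)=\sum_{k=0}^{b-1}g_\mu(\Pi(u,k))$.

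Let $\mathcal G$ be the $\sigma$-algebra generated by the $\xi_{i,t}$ with $i\cdot u\leq0$ and $t<0$. The variable $\xi_{i,0}$ is $\mathcal G$-measurable when $i\cdot u\leq-b$. Choose $w\in\Z^d$ with $w\cdot u=1$. Let $D_n$ be the box of side $n$ in a basis of the lattice $\Z^d\cap u^\perp$, and let $\Sigma_n=\bigcup_{k=0}^{b-1}(D_n-kw)$. We expand $H(\xi_{\Sigma_n\times\{0\}}\mid\mathcal G)$ by the chain rule in the order $\prec$. The term of a site $j\in D_n-kw$ is at least $g_\mu(\Pi(u,k))$. It is at most $g_\mu^m(\Pi(u,k))$ if $\Sigma_n$ contains all lattice points $i\in j+B_m$ with $-b<i\cdot u\leq0$. For fixed $m$ this holds for all but $o(\sharp D_n)$ sites. Hence
$$\tau_\mu(u)=\lim_n\frac{H(\xi_{\Sigma_n\times\{0\}}\mid\mathcal G)}{\sharp D_n},$$
and the right side does not involve the order.

We may therefore order the sites by the value of $i\cdot u$, breaking ties lexicographically. Then for $s\geq0$ the set $\Pi(u,s)$ contains every $i\prec0$, so that
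$$g_\mu(\Pi(u,s))\leq H(\xi_{0,0}\mid\xi_{i,0},\ i\prec0)\leq h_\mu(\sigma).$$
The last inequality follows from the chain rule on large cubes. By \eqref{tau} we get $\tau_\mu(u)\leq h_\mu(\sigma)h_\I(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The convergence follows from Lemma \ref{sand}, the inclusion from Lemma \ref{rue}, and the value of $h_\mu^d(f)$ from Lemma \ref{rad}.
\end{proof}

\begin{ques}
Which convex bodies are entropy bodies?
\end{ques}

\section{Variational principle}

\subsection{The upper bound}
Let $K_f$ be the closed convex hull of the union of the $K_\mu$, $\mu\in\M(f,\sigma)$. The set $\M(f,\sigma)$ is nonempty and compact, and $\tau^m_\mu(u)$ is continuous in $\mu$ and nonincreasing in $m$. Therefore
\begin{equation}\label{dini}
h_{K_f}(u)=\max_{\mu\in\M(f,\sigma)}\tau_\mu(u)=\lim_m\max_{\mu\in\M(f,\sigma)}\tau^m_\mu(u).
\end{equation}

\begin{prop}\label{up}
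For all $O\in\mathcal D^1$ we have $h^d_{top}(f,O)\leq V_{K_f}(O)$. In particular $h^d_{top}(f)\leq R_{K_f}$.
\end{prop}

\begin{proof}
Let $(J_n)_n$ be a convex exhaustion with limit shape $O$. Let $Q$ be a polytope with $O\subset\Int Q$ and put $Q_n=\rho_nQ$. Fix integers $m\geq r$ and $L\geq1$. For large $n$ we have $J_n\subset Q_n+y$ for all $y\in[0,L)^d$. Choose $\nu\in\M(f)$, depending on $n$, which attains the maximum in \eqref{vp} for $J_n$. For $x\in\R^d$ let $\nu_x$ be the average of the $L^d$ measures $\sigma^j\nu$ with $j\in\underline{x+[0,L)^d}$. By Lemma \ref{chain}, the change of variable $x=j-y$ and concavity,
\begin{align*}
h_{top}(f,\PP_{J_n})&\leq L^{-d}\int_{[0,L)^d}h_\nu(f,\PP_{Q_n+y})\,dy\\
&\leq\int_{Q_n}L^{-d}\sum_{j\in\underline{x+[0,L)^d}}g^m_{\sigma^j\nu}(Q_n-x)\,dx
\ \leq\ \int_{Q_n}g^m_{\nu_x}(Q_n-x)\,dx.
\end{align*}

Let $\M_L$ be the set of $\eta\in\M(f)$ with $\|\sigma^{e_k}\eta-\eta\|\leq2/L$ for $1\leq k\leq d$, in total variation norm. These sets are compact and decrease to $\M(f,\sigma)$. We have $\nu_x\in\M_L$ for all $x$. When $|x-z|\leq m$ we also have $\|\nu_x-\nu_z\|\leq2d(m+1)/L$. By uniform continuity this implies $|g^m_{\nu_x}-g^m_{\nu_z}|\leq\epsilon_L$, where $\epsilon_L$ does not depend on $\nu,x,z$ and tends to $0$ as $L\to\infty$.

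We now apply Lemma \ref{layer} to $Q_n$. On each segment $\{z-sN^F:\ 0\leq s\leq m\}$ of a prism we replace $\nu_x$ by $\nu_z$. The integral over this segment is then at most $\tau^m_{\nu_z}(N^F)+m\epsilon_L$. Thus
$$\limsup_n\frac{h_{top}(f,\PP_{J_n})}{p(J_n)}\leq\sum_F\HH(F)\Big(\max_{\eta\in\M_L}\tau^m_\eta(N^F)+m\epsilon_L\Big),$$
where $F$ runs over the facets of $Q$. Let $L\to\infty$ and then $m\to\infty$. By \eqref{dini} the right side tends to $V_{K_f}(Q)$. It remains to let $Q$ tend to $O$ and to apply Lemma \ref{rad}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{B}]
The first one is clear. Each $K_\mu$ contains $0$ and has diameter at most $2R_{K_\mu}$. So $K_f$ lies in the ball centered at $0$ of radius $2\sup_\mu R_{K_\mu}$. We conclude by Proposition \ref{up} and Theorem \ref{A}.
\end{proof}

\subsection{A counterexample}
We build a CA in which information enters arbitrarily large windows from two opposite sides, although in each configuration this happens only on a set of rows of density zero. A similar obstruction to exchanging a supremum and a limit is known for metric mean dimension \cite{LT}.

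A \emph{row} is a coset of $\Z e_1$ in $\Z^d$. Consider the symbols $\bot,\top,\mathsf L,\mathsf R$ and the digits $0,1$. Let $Y$ be the subshift of finite type defined by the following rules.
\begin{enumerate}
\item The word $y_jy_{j+e_1}$ is one of $\bot\bot$, $\top\top$, $\mathsf{LL}$, $\mathsf{RR}$, $\mathsf Lb$, $b\mathsf R$, $bb'$, with $b,b'$ digits.
\item Either $y_j=\bot$, or $y_{j+e_2}=\top$, or $y_j=y_{j+e_2}\in\{\mathsf L,\mathsf R\}$, or both $y_j$ and $y_{j+e_2}$ are digits.
\item If both are digits, they differ exactly when $y_{j-e_1}=\mathsf L$ or $(y_{j-e_1},y_{j-e_1+e_2})=(1,0)$. Moreover $(y_j,y_{j+e_2})\neq(1,0)$ when $y_{j+e_1}=\mathsf R$.
\item We have $y_{j+e_k}=y_j$ for $k\geq3$.
\end{enumerate}
A row containing both $\mathsf L$ and $\mathsf R$ is called \emph{two-sided}. It reads $\mathsf L^\infty w\mathsf R^\infty$ for a binary word $w$ of some length $\ell\geq1$, its \emph{width}. Suppose that $y$ has such a row. By (1), (2) and (4) the two-sided rows of $y$ are those whose height $j_2$ lies in some interval, and their digits occupy the same columns. By (3) the number $w$, written with its least significant digit on the left, increases by one from each height to the next. So the interval has at most $2^\ell$ elements. Conversely, every interval of $2^\ell$ heights occurs with every set of $\ell$ consecutive columns.

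Let $\Lambda$ be an infinite set of positive integers. Let $Y_\Lambda$ be the subshift of those $y\in Y$ whose two-sided rows have width in $\Lambda$. We assume that $Y_\Lambda$ is the image of a subshift of finite type $\Omega\subset\mathcal B^{\Z^d}$ under a letter-to-letter map $\pi$. When $\Lambda$ consists of all positive integers we simply take $\Omega=Y$. Let $c\geq1$ be such that $\Omega$ is defined by a list of allowed patterns on $\underline{B_c}$.

We define $f$ on the full shift over $(\mathcal B\times\{0,1\})\cup\{\dagger\}$. A cell $j$ becomes $\dagger$ if $j+B_c$ contains a $\dagger$ or carries a $\mathcal B$-pattern which is not allowed. Otherwise the cell keeps its letter $\beta\in\mathcal B$. It copies the bit of $j-e_1$ if $\pi\beta=\mathsf L$, copies the bit of $j+e_1$ if $\pi\beta=\mathsf R$, and keeps its bit in the other cases.

\begin{proof}[End of the proof of Theorem \ref{B}]
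Every orbit starting outside $X'=\Omega\times\{0,1\}^{\Z^d}$ converges to $\dagger^{\Z^d}$. So every invariant measure is carried by $X'$ and this fixed point.

For $y\in Y$ and a convex body $J$, let $N_y(J)$ be the number of rows showing an $\mathsf L$ inside $J$ plus the number of rows showing an $\mathsf R$ inside $J$. Let $\omega\in\Omega$ and $y=\pi\omega$. The $\PP_J^T$-name of a point of $\{\omega\}\times\{0,1\}^{\Z^d}$ records $\omega|_{\underline J}$ and exactly $\sharp\underline J+(T-1)N_y(J)$ initial bits, whose positions depend only on $\omega|_{\underline J}$. Together with \eqref{vp}, this gives
\begin{equation}\label{count}
h_\nu(f,\PP_J)\leq\log2\int_{X'}N_{\pi\omega}(J)\,d\nu,\qquad h_{top}(f,\PP_J)=\log2\cdot\max_{y\in Y_\Lambda}N_y(J).
\end{equation}

Let $(J_n)_n$ be a convex exhaustion with limit shape $O$ and let $N_n$ be the number of rows meeting $J_n$. The upper limit of $N_n/p(J_n)$ is at most the area of the projection of $O$ on $e_1^\perp$, hence at most $p(O)/2=1/2$. For fixed $y$ the two-sided rows have finitely many heights, so $N_y(J_n)\leq N_n+O(\rho_n^{d-2})$. Since $N_y(J_n)\leq2N_n$ for all $y$, Fatou's lemma and \eqref{count} give $h^d_\nu(f)\leq\frac12\log2$ for all $\nu\in\M(f)$.

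Now fix an integer $M\geq1$ and let $Q_M=[-1,1]\times[-M,M]^{d-1}$. Let $\ell\in\Lambda$ satisfy $2^\ell\geq2M\ell+1$. There is $y\in Y_\Lambda$, with digits in the columns $0,\dots,\ell-1$, such that every row meeting $\ell Q_M$ is counted twice in $N_y(\ell Q_M)$. Hence
\begin{equation}\label{box}
h_{top}(f,\PP_{\ell Q_M})=2(2M\ell+1)^{d-1}\log2.
\end{equation}
Therefore $h^d_{top}(f)\geq2(2M)^{d-1}\log2/p(Q_M)$, which tends to $\log2$ as $M\to\infty$. By the upper bound in Theorem \ref{B} we get $h^d_{top}(f)=\log2$.

For the last assertion take $\Lambda=\{\ell_k:\ k\geq1\}$, where $\ell_1=1$, $n_k=4^{\ell_k}$ and $\ell_{k+1}=3n_k$. We use the following theorem \cite{AS,DRS}. If a one-dimensional subshift $Z$ is defined by a recursively enumerable set of forbidden words, then the set of planar configurations whose rows all equal one and the same element of $Z$ is a letter-to-letter image of a subshift of finite type. We apply it to the subshift $Z\subset\{\mathsf L,*,\mathsf R\}^\Z$ which forbids the words $\mathsf L*^\ell\mathsf R$ with $\ell\notin\Lambda$. Extend the resulting subshift of finite type constantly in the directions $e_3,\dots,e_d$ and superimpose it on $Y$. Require that the symbols $\mathsf L$, $\mathsf R$ and the digits of $Y$ lie over $\mathsf L$, $\mathsf R$ and $*$ respectively. This yields a subshift of finite type $\Omega$ projecting onto $Y_\Lambda$.

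A row counted twice in $N_y([-n_k,n_k]^d)$ has width at most $\ell_k$, so there are at most $2^{\ell_k}(2n_k+1)^{d-2}$ such rows. By \eqref{count} the lower limit of $(2n)^{1-d}h_{top}(f,\PP_{[-n,n]^d})$ is at most $\log2$. By \eqref{box} with $M=1$ the upper limit is at least $2\log2$.
\end{proof}

\section{Entropy formula and permutativity}

In this section $X=\A^{\Z^d}$, $a=\log\sharp\A>0$ and $\lambda$ is the uniform Bernoulli measure. The CA is \textbf{permutative at} $v\in I$ if the local rule is a bijective function of $x_v$ for every pattern on $I\setminus\{v\}$. By Lemma \ref{rue} we have $K_f\subset a\I$.

\begin{prop}\label{vert}
Let $v\neq0$ be a vertex of $\I$. Then $av\in K_f$ if and only if $f$ is permutative at $v$. In this case $\lambda$ is $f$-invariant and $av\in K_\lambda$.
\end{prop}

\begin{proof}
Choose $u$ with rationally independent coordinates such that $v$ is the only point of $\I$ maximizing $x\mapsto x\cdot u$. Then $v\cdot u>0$. We call $i\cdot u$ the level of the site $i$. Distinct sites have distinct levels. A convex body $K\subset a\I$ contains $av$ if and only if $h_K(u)=a\,v\cdot u$.

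Assume that $f$ is permutative at $v$. By induction on $t$, the letter $(f^tx)_j$ is a function of $x_{j+tv}$ and of coordinates of lower level, and it is bijective in $x_{j+tv}$. Under $\lambda$ it is therefore uniform given all the coordinates of level less than $(j+tv)\cdot u$. Listing any finite set of sites $j$ by increasing level, we see that the $(f^tx)_j$ are independent and uniform. So $\lambda$ is invariant. The same argument shows that the $(f^mx)_j$ with $j\cdot u\geq0$ are jointly independent of the $\sigma$-algebra $\mathcal C$ generated by the coordinates of level less than $mv\cdot u$.

Let $0\leq s<v\cdot u$. The quantity $g^m_\lambda(\Pi(u,s))$ is the entropy of $(f^mx)_0$ given some letters $(f^tx)_i$ with $t<m$ and $i\cdot u\leq s$, and some letters $(f^mx)_i$ with $i\neq0$. The former are $\mathcal C$-measurable, and so are the latter when $i\cdot u<0$. Hence $g^m_\lambda(\Pi(u,s))=a$ for all $m$. By \eqref{tau} we get $\tau_\lambda(u)=a\,v\cdot u$, that is, $av\in K_\lambda\subset K_f$.

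Conversely assume that $av\in K_f$. By \eqref{dini} some $\mu\in\M(f,\sigma)$ satisfies $\tau_\mu(u)=a\,v\cdot u$. Lemma \ref{rue} forces $h_\mu(\sigma)=a$, so $\mu=\lambda$. By \eqref{tau} we have $g_\lambda(\Pi(u,s))=a$ for almost every $s\in[0,v\cdot u)$. Choose such an $s$ with $I\setminus\{v\}\subset\Pi(u,s)$. Then $(fx)_0$ is uniform under $\lambda$ given any pattern on $I\setminus\{v\}$. So the local rule is onto, hence bijective, as a function of $x_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{up} we always have $h^d_{top}(f,O)\leq V_{K_f}(O)\leq aV_\I(O)$. If $\I_{per}\neq\{0\}$, then $\lambda$ is invariant and $a\I_{per}\subset K_\lambda$ by Proposition \ref{vert}. In that case
$$aV_{\I_{per}}(O)\leq h^d_\lambda(f,O)\leq h^d_{top}(f,O)\leq aV_\I(O).$$
With Lemma \ref{rad}, this proves that both conditions are sufficient, and it proves the assertion on $\lambda$.

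Assume \eqref{bur}. Then $R_{K_f}=aR_\I$, so $K_f$ and $a\I$ have the same smallest ball. The contact points of $K_f$ form a set of bounding radius $aR_\I$. They lie on the boundary of a ball containing $a\I$, so they are vertices of $a\I$. By Proposition \ref{vert} they belong to $a\I_{per}$. Hence $R_{\I_{per}}=R_\I$.

Assume finally that $h^d_{top}(f,O)=aV_\I(O)$ for the Euclidean ball $O$ of unit perimeter. The continuous function $ah_\I-h_{K_f}\geq0$ then has integral zero on the sphere. So $K_f=a\I$, and $f$ is permutative by Proposition \ref{vert}.
\end{proof}

\section{Entropy formula for group CA}\label{grp}

For a CA $f$ we write $\phi_f(J)=h_{top}(f,\PP_J)$. By Lemmas \ref{sand} and \ref{rad}, it is enough to show that the body $K$ of Theorem \ref{D} represents $\phi_f$.

\subsection{Haar measure and addition formula}
Let $Y\subset G^{\Z^d}$ be a closed shift invariant subgroup and let $f$ be a CA on $Y$ which is an endomorphism. It maps $Y_\infty=\bigcap_qf^qY$ onto itself, so the Haar measure $\lambda_Y$ of $Y_\infty$ belongs to $\M(f,\sigma)$.

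\begin{lemma}\label{haar}
We have $\phi_f(J)=h_{\lambda_Y}(f,\PP_J)$ for all $J$. In particular $K_{\lambda_Y}$ represents $\phi_f$.
\end{lemma}

\begin{proof}
Every $\nu\in\M(f)$ is carried by $Y_\infty$, on which $\PP_J^T$ is a partition into cosets of a subgroup. So $H_\nu(\PP_J^T)\leq H_{\lambda_Y}(\PP_J^T)$, and we conclude by \eqref{vp}.
\end{proof}

The next statement is a rescaled version of the classical addition formula for group endomorphisms (see \cite{Bo}).

\begin{prop}\label{add}
Let $f$ be a group CA on $G^{\Z^d}$. Let $N$ be a normal subgroup of $G$ such that $Y=N^{\Z^d}$ satisfies $fY\subset Y$. Let $f'$ be the restriction of $f$ to $Y$ and $f''$ the induced CA on $(G/N)^{\Z^d}$. If $K'$ represents $\phi_{f'}$ and $K''$ represents $\phi_{f''}$, then $K'\oplus K''$ represents $\phi_f$.
\end{prop}

\begin{proof}
The space-time patterns of $f$ on $\underline J\times[0,T)$ form a group. It maps onto the corresponding group for $f''$, and the kernel contains the corresponding group for $f'$. So $\phi_f\geq\phi_{f'}+\phi_{f''}$.

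For the converse fix $m\geq r$ and let $\gamma=g^m_{\lambda_Y}$. Finite families of space-time coordinates are uniformly distributed on finite groups under $\lambda_Y$. Therefore $\gamma(E)=\log\sharp\Gamma(E)$, where
$$\Gamma(E)=\{(f^my)_0:\ y\in Y_\infty,\ (f^{m+t}y)_i=1\text{ for all }(i,t)\in W_m(E)\}.$$
By compactness there is $q$ such that $f^qY$ and $Y_\infty$ have the same restrictions to $B_{m+mr}$. Put $c=m+(m+q)r$.

Let $x,x'\in G^{\Z^d}$ have orbits which agree modulo $N$ on $\underline{J\oplus B_c}\times[0,T)$. Let $j\in\underline J$ and $m+q\leq t<T$. The configuration $w=\sigma^jf^{t-m-q}(x^{-1}x')$ agrees on $B_c$ with an element of $Y$. So $f^qw$ agrees on $B_{m+mr}$ with an element of $Y_\infty$. If the two orbits also coincide on $(j,t)+W_m(J-j)$, it follows that
$$(f^tx)_j^{-1}(f^tx')_j\in\Gamma(J-j).$$
Now read the sites of $\underline J\times[0,T)$ by increasing time, and in the order $\prec$ at each time. Once the pattern modulo $N$ on $\underline{J\oplus B_c}\times[0,T)$ is fixed, there are at most $\sharp\Gamma(J-j)$ choices at each site $(j,t)$ with $t\geq m+q$. Letting $T\to\infty$ we obtain
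$$\phi_f(J)\leq\phi_{f''}(J\oplus B_c)+S_\gamma(J).$$
By Lemma \ref{sand} and Proposition \ref{asym}, every polytope $P\in\mathcal D$ satisfies
$$\limsup_{\rho\to\infty}\rho^{1-d}\,\overline{\phi_f}(\rho P)\leq V_{K''}(P)+\int\tau^m_{\lambda_Y}\,d\sigma_P.$$
As $m\to\infty$ the integral tends to $V_{K_{\lambda_Y}}(P)$, which equals $V_{K'}(P)$ by Lemma \ref{haar}.
\end{proof}

\subsection{Linear CA}
The ring $\mathcal R=\mathbb F_p[z_1^{\pm1},\dots,z_d^{\pm1}]$ acts on $\mathbb F_p^{\Z^d}$, with $z^i$ acting as $\sigma^i$. The group CA over $\mathbb F_p^n$ are the maps $f_A:x\mapsto Ax$ with $A\in M_n(\mathcal R)$. For a nonzero $\chi\in\mathcal R[t]$, let $\New(\chi)\subset\R^d$ be its Newton polytope as a Laurent polynomial in $z$ over $\mathbb F_p[t]$. As $\mathbb F_p[t]$ is a domain, we have $\New(\chi\psi)=\New(\chi)\oplus\New(\psi)$. If $\chi$ is monic in $t$, then $0\in\New(\chi)$. By definition $\New(A)=\New(\det(t-A))$.

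\begin{prop}\label{lin}
The polytope $(\log p)\New(A)$ represents $\phi_{f_A}$.
\end{prop}

\begin{proof}
Assume first that $A$ is the companion matrix of $\chi=t^n+c_{n-1}t^{n-1}+\dots+c_0$, so that
$$f_A(x^0,\dots,x^{n-1})=\Big(x^1,\dots,x^{n-1},-\sum_kc_kx^k\Big).$$
The space of continuous linear forms is isomorphic to $\mathcal R[t]/(\chi)$, the class of $z^jt^s$ being the form $x\mapsto(f_A^sx)^0_j$. Let $J$ be a convex body. Let $U\subset\mathcal R[t]$ be spanned by the $z^jt^s$ with $j\in\underline J$ and $0\leq s\leq T+n-2$. The corresponding forms generate $\PP_J^T$, so that
$$\log_p\sharp\PP_J^T=\dim U-\dim(U\cap(\chi)).$$
By convexity of $J$, a nonzero multiple $\psi\chi$ is in $U$ if and only if $\deg_t\psi\leq T-2$ and $\New(\psi)\subset J\ominus\New(\chi)$. Hence
$$\log_p\sharp\PP_J^T=(T+n-1)\,\sharp\underline J-(T-1)\,\sharp\underline{J\ominus\New(\chi)}.$$
Since $0\in\New(\chi)$, it follows that $\phi_{f_A}(J)=S_\gamma(J)\log p$, where $\gamma(E)=0$ if $E$ contains all vertices of $\New(\chi)$ and $\gamma(E)=1$ otherwise. This function is local and $\tau_\gamma=h_{\New(\chi)}$. So the claim follows from Proposition \ref{asym}. It extends to block diagonal sums of companion matrices, because both the entropies and the Newton polytopes add.

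A general $A$ is similar over the fraction field of $\mathcal R$ to such a block matrix $C$. The blocks correspond to monic divisors of $\det(t-A)$, so $C\in M_n(\mathcal R)$ by Gauss's lemma. Clearing denominators, we find $M,M'\in M_n(\mathcal R)$ with nonzero determinants such that $MA=CM$ and $M'C=AM'$. A nonzero element of $\mathcal R$ acts surjectively on $\mathbb F_p^{\Z^d}$, since its action is dual to an injective multiplication on $\mathcal R$. Using adjugate matrices we see that $f_M$ and $f_{M'}$ are onto. So $f_A$ and $f_C$ are factors of each other by block maps, and for some $c$
$$\phi_{f_C}(J)\leq\phi_{f_A}(J\oplus B_c),\qquad\phi_{f_A}(J)\leq\phi_{f_C}(J\oplus B_c).$$
For a polytope $P\in\mathcal D$ and $c'$ with $B_c\subset c'P$, this places $\overline{\phi_{f_A}}(\rho P)$ between $\overline{\phi_{f_C}}((\rho-c')P)$ and $\overline{\phi_{f_C}}((\rho+c')P)$. As $\New(A)=\New(C)$, the proof is complete.
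\end{proof}

\subsection{Powers of a nonabelian simple group}
Let $S$ be a nonabelian finite simple group and let $f$ be a group CA over $S^n$. A normal subgroup of a finite power of $S$ is a product of some of the factors. So a homomorphism from such a power to $S$ is trivial, or is an automorphism applied to a single factor. For each $1\leq b\leq n$ we therefore have either $(fx)^b_j=1$ for all $x$ and $j$, or
$$(fx)^b_j=\alpha_b\big(x^{\theta(b)}_{j+v_b}\big)$$
for some $\alpha_b\in\operatorname{Aut}(S)$, $v_b\in\Z^d$ and $1\leq\theta(b)\leq n$. We define the matrix $A$ of $f$ over $\mathbb F_2[z_1^{\pm1},\dots,z_d^{\pm1}]$ as follows. In the first case its $b$-th row is zero. In the second case the only nonzero entry of this row is $z^{v_b}$, in column $\theta(b)$.

\begin{lemma}\label{simple}
The polytope $(\log\sharp S)\New(A)$ represents $\phi_f$.
\end{lemma}

\begin{proof}
Each $(f^tx)^b_j$ is trivial or is a bijective function of a single coordinate of $x$. So $\sharp\PP_J^T=(\sharp S)^e$, where $e$ is the number of distinct coordinates arising from $j\in\underline J$, $0\leq t<T$ and $1\leq b\leq n$. The same coordinates arise for the linear CA $f_A$ over $\mathbb F_2^n$. Hence $\phi_f/\log\sharp S=\phi_{f_A}/\log2$, and Proposition \ref{lin} applies.
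\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{D}]
We first construct the series. If $G\neq1$, let $S$ be a simple quotient of $G$ of minimal order. By minimality, every homomorphism $G\to S$ is trivial or onto. Let $G_1$ be the intersection of the kernels of these homomorphisms. Then $G/G_1$ is a nontrivial subdirect product of copies of $S$, hence it is isomorphic to a power of $S$. Moreover every endomorphism of $G$ maps $G_1$ into itself. The local rule of $f$ is a homomorphism $G^I\to G$, so it is a product of endomorphisms of $G$ applied to the coordinates. Thus $f$ preserves $G_1^{\Z^d}$.

Iterating, we get $G=G_0\supset G_1\supset\dots\supset G_l=1$, with $G_k$ normal in $G_{k-1}$, such that $f$ preserves each $G_k^{\Z^d}$ and $G_{k-1}/G_k\simeq S_k^{n_k}$ with $S_k$ simple. Let $f_k$ be the induced group CA over $G_{k-1}/G_k$, and let $A_k$ be its matrix as defined in the two previous subsections. By Proposition \ref{lin} and Lemma \ref{simple}, the polytope $(\log\sharp S_k)\New(A_k)$ represents $\phi_{f_k}$. By Proposition \ref{add} and induction, the sum $K$ of these polytopes represents $\phi_f$. Lemmas \ref{sand} and \ref{rad} give the conclusion.
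\end{proof}

\end{document}
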